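\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{rem*}{Remark}
\renewcommand{\proofname}{\bf Proof}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbf{1}}

\begin{document}

\title{Degrees in visibility graphs of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G50, 05C80, 60G52}
\keywords{Visibility graph, scale-free network, random walk, L\'evy flight, Sparre Andersen theorem, ladder epochs}

\begin{abstract}
Join two points on the path of a random walk if the segment between them passes above all the intermediate points. Simulations and heuristics indicate that the degree $D$ of a vertex in this visibility graph obeys a power law with exponent $2$. We prove that
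$$\P\{D=m\}\sim \frac{4}{m^2}$$
as $m\to\infty$, for every non-degenerate step distribution with finite variance. For steps attracted to a stable law with index $1<\alpha\le2$ and positivity parameter $\rho$, we prove that $\P\{D>m\}\sim\frac{1}{\rho(1-\rho)m}$, so the exponent does not depend on $\alpha$. The steps need not be symmetric or continuous.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Regard a sequence of real numbers as a landscape. How many of its points can be seen from a given one? Let $(X_k)_{k\in\Z}$ be independent copies of a non-degenerate random variable $X$, and let $(S_k)_{k\in\Z}$ be the random walk with $S_0=0$ and $S_k-S_{k-1}=X_k$. Its (natural) {\it visibility graph} has vertex set $\Z$, and $i<j$ are adjacent when
$$S_k<S_i+\frac{k-i}{j-i}\,(S_j-S_i)\qquad\mbox{for all } i<k<j.$$
Let $D^+$ and $D^-$ be the numbers of positive and of negative neighbours of $0$. We study the law of the degree $D:=D^++D^-$.

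This is the law seen in data. The visibility graph of the sample $S_1,\dots,S_n$ is the subgraph induced on $\{1,\dots,n\}$. If $D<\infty$ a.s., the ergodic theorem shows that the proportion of its vertices of degree $m$ tends to $\P\{D=m\}$ a.s.

Visibility graphs were introduced into time series analysis by Lacasa, Luque, Ballesteros, Luque and Nu\~no~\cite{LLBLN} and are now widely used there. One of the observations on which the method rests is that fractal series produce {\it scale-free} graphs, in which $\P\{D=m\}$ decays as a power of $m$. The basic example is the random walk.

\subsection{The background}
For Gaussian steps, \cite{LLBLN} measured the exponent to be $2.00\pm0.01$. Lacasa, Luque, Luque and Nu\~no~\cite{LLLN} then argued heuristically that a fractal series with Hurst index $H$ has exponent $3-2H$, and proposed this as an estimator of $H$. Further simulations were carried out by Ni, Jiang and Zhou~\cite{NJZ} and, for models that include L\'evy walks, by Masoomy, Adami and Najafi~\cite{MAN}.

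The closest earlier work is that of Lacasa and Flanagan~\cite[Sec.~III.B]{LF}, who considered general random walks. They proved that $D^+$ and $D^-$ have the same law when $X$ is symmetric. They also reported the decay $m^{-2}$ for both, gave a heuristic derivation, and pointed out that they had no rigorous proof. We have not found a proof in the later literature, or a prediction for the constant.

More is known about the {\it horizontal} visibility graph, in which only horizontal lines of sight are allowed; see Luque et al.~\cite{LLBL} and Lacasa~\cite{Lacasa}. That graph depends only on the relative order of the data. In the natural graph, the slope of the line of sight changes each time a new point is seen, and this is the main difficulty.

\subsection{Results and organization of the paper}
Our main result confirms the predicted law and gives its constant, which is the same for all walks.

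\begin{theo}\label{LOCAL}
If $\E X^2<\infty$, then
$$\lim_{m\to\infty}m^2\,\P\{D^\pm=m\}=2,\qquad \lim_{m\to\infty}m^2\,\P\{D=m\}=4.$$
\end{theo}

The next result covers L\'evy flights and describes the effect of a finite window. Let $D_n^+$ be the number of neighbours of $0$ in $\{1,\dots,n\}$.

\begin{theo}\label{TAIL}
Let $X$ be in the domain of attraction of a stable law with index $1<\alpha\le2$, and put $\rho:=\lim_{n}\P\{S_n>n\E X\}\in(0,1)$. Then, as $m\to\infty$,
$$\P\{D^+>m\}\sim\frac1{\rho m},\qquad \P\{D^->m\}\sim\frac1{(1-\rho)m},\qquad \P\{D>m\}\sim\frac1{\rho(1-\rho)m}.$$
Moreover, there is a sequence $a_n$, regularly varying with index $\rho$, such that as $m,n\to\infty$,
$$m\,\P\{D_n^+>m\}\to\begin{cases}1/\rho&\mbox{if } m/a_n\to0,\\ 0&\mbox{if } m/a_n\to\infty.\end{cases}$$
\end{theo}

\begin{rem*}
A L\'evy flight scales with index $H=1/\alpha$, yet its degree exponent is $2$ for all $1<\alpha\le2$. So the rule $3-2H$ does not extend to these series. What the tails of $D^\pm$ do detect is skewness: their ratio tends to $(1-\rho)/\rho$.
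\end{rem*}

A weaker form of the law needs no regular variation.

\begin{prop}\label{WEAK}
If $\E|X|=\infty$, then $D=\infty$ a.s., and if $\E|X|<\infty$, then $D<\infty$ a.s. If $\E|X|^p<\infty$ for some $1<p\le2$, then there is a constant $C$ such that
$$\log m-C\le\E\min(D^\pm,m)\le\frac p{p-1}\log m+C,\qquad m\ge1.$$
In particular, $\E D^s<\infty$ if and only if $s<1$.
\end{prop}

We do not know whether the local form of Theorem~\ref{TAIL} holds for all the walks it covers, and we do not treat dependent increments.

The constant $1/\rho$ has a simple origin. By the cyclic lemma, the origin sees the point $k$ with probability about $1/k$, whatever the steps are. Hence $\E D_n^+\sim\log n$. On the other hand, $D_n^+$ rarely exceeds the typical number $a_n$ of ladder epochs up to time $n$. A tail $\theta/m$ that is cut off at $a_n$ has mean about $\theta\rho\log n$, which forces $\theta=1/\rho$. The work lies in showing that the tail has this form.

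In Sec.~\ref{SEC PART} we cut the path at its visible points, relate the pieces to ladder epochs, and prove Proposition~\ref{WEAK}. Sec.~\ref{SEC STABLE} derives a scaling limit for $D_n^+$ from the bivariate Sparre Andersen identity. Theorem~\ref{TAIL} is proved in Sec.~\ref{SEC TAIL}, and Theorem~\ref{LOCAL} in Sec.~\ref{SEC LOCAL}.

\section{Partitioning at visible points and non-sharp asymptotics}\label{SEC PART}

The variables $D^+$ and $D^-$ are independent, and $D^-$ has the law of $D^+$ for the walk with steps $-X$. So we may concentrate on $D^+$. Adding a linear function to the path does not change the graph, and we assume $\E X=0$ whenever $\E|X|<\infty$. We write $x_+:=\max(x,0)$ and $x_-:=\max(-x,0)$. Constants $C$ may change from line to line and, unless stated otherwise, depend only on the law of $X$.

\subsection{Visible points and ladder epochs}
Call $k\ge1$ {\it visible} if it is adjacent to $0$. This means that the {\it slope} $S_k/k$ exceeds $S_j/j$ for all $1\le j<k$. For $v\in\R$ and $j\ge1$ put
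$$\tau_v:=\inf\{k\ge1:S_k>kv\},\qquad \lambda_j:=\min_{0\le i<j}\frac{S_j-S_i}{j-i}.$$
Then $\lambda_j>v$ exactly when $j$ is a strict ascending ladder epoch of the walk $S_i-iv$, and $\tau_v$ is the first such epoch.

Let $\lambda^{(k)}_j$ be $\lambda_j$ computed for the shifted walk $S_{k+\cdot}-S_k$. If $k$ is visible and $k'>k$, then
\begin{equation}\label{key}
k' \mbox{ is visible}\quad\Longleftrightarrow\quad\lambda^{(k)}_{k'-k}>S_{k'}/k'.
\end{equation}
Indeed, since $k$ is visible, $k'$ is visible if and only if $S_j/j<S_{k'}/k'$ for $k\le j<k'$. This inequality is equivalent to $(S_{k'}-S_j)/(k'-j)>S_{k'}/k'$.

We use the bivariate form of the Sparre Andersen theorem~\cite{SA}, due to Spitzer~\cite{Spitzer} and Baxter~\cite{Baxter}; see Feller~\cite[Ch.~XVIII.3]{Feller}. Applied to the walk $S_i-iv$, it states that for $|z|<1$ and $\zeta\in\R$,
\begin{equation}\label{SB}
1+\sum_{j\ge1}z^j\,\E\bigl[e^{i\zeta S_j};\lambda_j>v\bigr]=\exp\Bigl(\sum_{k\ge1}\frac{z^k}k\,\E\bigl[e^{i\zeta S_k};S_k>kv\bigr]\Bigr).
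\end{equation}
Define
$$U_n(v):=1+\sum_{j=1}^n\P\{\lambda_j>v\},\qquad A_n(v):=\exp\Bigl(\sum_{k\ge1}\frac{e^{-k/n}}k\,\P\{S_k>kv\}\Bigr).$$
Take $\zeta=0$ and $z=e^{-1/n}$ in \eqref{SB}. The ladder epochs form a renewal sequence, so both sides equal $1/(1-\E z^{\tau_v})$. As $1-\E z^{\tau_v}\ge(1-e^{-1})\P\{\tau_v>n\}$, we obtain
\begin{equation}\label{UA}
U_n(v)\le eA_n(v),\qquad\P\{\tau_v>n\}\le2/A_n(v).
\end{equation}

\subsection{Moments of the number of visible points}
The first lemma is the classical cyclic argument of \cite{SA, Spitzer}, together with a bound on the effect of ties.

\begin{lem}\label{CYCLIC}
For any $k\ge1$ and any Borel set $B$,
\begin{equation}\label{first}
\P\{k\mbox{ is visible},\,S_k\in B\}\le\frac1k\,\P\{S_k\in B\}.
\end{equation}
Moreover, $0\le\frac1k-\P\{k\mbox{ is visible}\}\le Ck^{-3/2}\log k$.
\end{lem}

\begin{proof}
Let $x\in\R^k$ have partial sums $s_0=0,s_1,\dots,s_k$. Let $M(x)$ be the number of $i\in\{0,\dots,k-1\}$ that maximize $s_i-is_k/k$, and let $I(x)$ be the indicator that $0$ is one of them. Cyclic shifts of $x$ preserve $s_k$ and $M(x)$, and exactly $M(x)$ of the $k$ shifts have $I=1$. Evaluating $I$ and $M$ at $(X_1,\dots,X_k)$, we get for any $f\ge0$,
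\begin{equation}\label{shift}
\E\bigl[f(S_k,M)\,I/M\bigr]=\tfrac1k\,\E f(S_k,M).
\end{equation}
Since $k$ is visible if and only if $I=M=1$, this gives \eqref{first}, and also
$$\tfrac1k-\P\{k\mbox{ is visible}\}=\E[I/M;M\ge2].$$

On the event $\{I=1,M\ge2\}$, let $j$ be the smallest positive maximizer and let $x':=(X_{j+1},\dots,X_k)$. Then $j$ is visible, $I(x')=1$, $M(x')=M-1$, and the two pieces of the path have equal slopes. Apply \eqref{first} to the first piece and \eqref{shift} to the second:
$$\E[I/M;M\ge2]\le\sum_{j=1}^{k-1}\frac1{j(k-j)}\,\P\Bigl\{\frac{S_j}j=\frac{S_k-S_j}{k-j}\Bigr\}.$$
Any non-degenerate walk satisfies $\sup_s\P\{S_l=s\}\le Cl^{-1/2}$ (Petrov~\cite[Ch.~III]{Petrov}). Using this for the longer piece, we bound each probability by $Ck^{-1/2}$.
\end{proof}

For a Borel set $B\subset\N\times\R$, let $N(B)$ be the number of visible $k$ with $(k,S_k)\in B$.

\begin{lem}\label{MOM}
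Suppose that $k\le n$ and $s/k\ge v$ for all $(k,s)\in B$. Then for every integer $r\ge1$,
$$\E N(B)^r\le r!\,U_n(v)^{r-1}\,\E N(B).$$
\end{lem}

\begin{proof}
$N(B)^r$ is at most $r!$ times the number of sequences $k_1\le\dots\le k_r$ of points counted by $N(B)$. By \eqref{key}, for each $i<r$ either $k_{i+1}=k_i$ or $\lambda^{(k_i)}_{k_{i+1}-k_i}>v$. These conditions, and the condition that $k_1$ is counted, involve disjoint sets of increments. Take expectations and sum over $k_1$ and over the differences $k_{i+1}-k_i\in\{0,\dots,n\}$.
\end{proof}

We will often apply this lemma to the blocks
$$J_j:=\{k\in\N:2^{-j-1}n<k\le2^{-j}n\},\qquad 0\le j\le\log_2n,$$
which partition $\{1,\dots,n\}$. We write $n_j:=\max J_j$. By \eqref{first}, the mean number of visible points in each block is at most $2$.

\subsection{Non-sharp asymptotics}
We first note that if $\E X=0$ and $v\ge0$, then
\begin{equation}\label{lindley}
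\P\{\tau_v>n\}\le\frac{v+n^{-1}\E\max_{0\le k\le n}S_k}{\E X_-}.
\end{equation}
To see this, put $M_j:=\max_{0\le k\le j}(S_k-kv)$. Then $M_{j+1}$ has the law of $(M_j+X-v)_+$ with $X$ independent of $M_j$, and $\{M_j=0\}=\{\tau_v>j\}$. Hence
$$\E M_{j+1}=\E M_j-v+\E(M_j+X-v)_-\ge\E M_j-v+\P\{\tau_v>j\}\,\E X_-,$$
and we sum over $0\le j<n$.

\begin{proof}[\bf Proof of Proposition~\ref{WEAK}]
If $\E|X|=\infty$, then $\varlimsup|S_k|/k=\infty$ a.s. By the zero-one law, one of the sequences $\pm S_k/k$ is a.s.\ unbounded above, so $D^+$ or $D^-$ is a.s.\ infinite. If $\E X=0$, then $\sup_kS_k>0$ and $S_k/k\to0$ a.s., so only finitely many points are visible.

The lower bound follows from $\min(D^+,m)\ge D_m^+$ and Lemma~\ref{CYCLIC}. For the upper bound, put $n:=\lceil m^{p/(p-1)}\rceil$ and $v:=n^{1/p-1}$. If $\tau_v\le n$, then every visible $k>n$ has slope greater than $v$. By \eqref{first} and Markov's inequality,
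$$\E\min(D^+,m)\le\sum_{k\le n}\frac1k+m\,\P\{\tau_v>n\}+\sum_{k>n}\frac{\E|S_k|}{k^2v}.$$
The inequalities of Doob and von Bahr--Esseen~\cite{BE} give $\E\max_{j\le k}|S_j|\le Ck^{1/p}$. So the last sum is bounded, and by \eqref{lindley} so is the middle term. Finally, the two bounds show that $\E D^\pm=\infty$ and $\P\{D^\pm\ge m\}\le Cm^{-1}\log(2m)$, which gives the claim on moments.
\end{proof}

\section{Visible points of asymptotically stable random walks}\label{SEC STABLE}

In this section and the next, $X$ is centered and satisfies the assumption of Theorem~\ref{TAIL}. Thus $S_n/c_n$ converges in law to $Y_1$, where $(Y_t)$ is a strictly $\alpha$-stable L\'evy process, $\P\{Y_1>0\}=\rho$, and $c_n$ is regularly varying with index $1/\alpha$. We need two standard bounds:
\begin{equation}\label{std}
\E|S_k|\le Cc_k,\qquad\sup_x\P\{x\le S_k\le x+y\}\le\frac{C(1+y)}{c_k}\quad(y\ge0).
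\end{equation}
For the first see Ibragimov and Linnik~\cite[Lemma 5.2.2]{IL}. The second follows from the local limit theorems of Gnedenko~\cite[Theorem 4.2.1]{IL} and Stone~\cite{Stone}.

\subsection{Ladder epochs under a small drift}
The scales of slopes and of degrees at time $n$ are
$$b_n:=c_n/n,\qquad a_n:=A_n(0).$$
The sequence $a_n$ is increasing. It is regularly varying with index $\rho$, because $\P\{S_k>0\}\to\rho$ implies
$$\log\frac{a_{\lfloor tn\rfloor}}{a_n}\to\rho\int_0^\infty\bigl(e^{-s/t}-e^{-s}\bigr)\frac{ds}s=\rho\log t.$$
By Potter's bounds~\cite[Theorem 1.5.6]{BGT}, there is a $\beta\in(0,1)$ such that
\begin{equation}\label{potter}
\max\Bigl(\frac{c_k}{c_n},\frac{b_n}{b_k},\frac{a_k}{a_n}\Bigr)\le C\Bigl(\frac kn\Bigr)^\beta,\qquad1\le k\le n.
\end{equation}
In particular, $\sum_k1/(kc_k)<\infty$. From \eqref{std} and \eqref{potter} we get, for $w>0$,
\begin{align}
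\P\{|S_k|\ge kwb_n\}&\le\frac{Cb_k}{wb_n}&&\mbox{for all }k,n,\label{large}\\
\P\{|S_k|\le kwb_n\}&\le\frac C{c_k}+Cw\Bigl(\frac kn\Bigr)^\beta&&\mbox{for }k\le n.\label{small}
\end{align}

\begin{lem}\label{DRIFT}
There is a $\kappa\ge1$ such that for all $n\ge1$ and $w>0$,
$$U_n(-wb_n)\le e(2+w)^\kappa a_n,\qquad\P\{\tau_{wb_n}>n\}\le2(2+w)^\kappa/a_n.$$
\end{lem}

\begin{proof}
By \eqref{small},
\begin{align*}
\Bigl|\log\frac{A_n(\pm wb_n)}{a_n}\Bigr|&\le\sum_{k\ge1}\frac{e^{-k/n}}k\,\P\{|S_k|\le kwb_n\}\\
&\le C+\sum_{k\le n}\frac1k\min\bigl(1,Cw(k/n)^\beta\bigr)\le\kappa\log(2+w).
\end{align*}
Now use \eqref{UA}.
\end{proof}

\subsection{Near and distant points}
The next two lemmas show that a degree of order $a_n$ is produced by the points at distance of order $n$.

\begin{lem}\label{NEAR}
There is a $\gamma>0$ such that $a_n\P\{D_n^+>ya_n\}\le Cy^{-1-\gamma}$ for all $n\ge1$ and $y\ge1$.
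\end{lem}

\begin{proof}
Put $\gamma:=\beta/(2\kappa)\le1/2$. Call a visible point $k\le n$ {\it low} if $S_k<-(yn/k)^\gamma c_k$. By \eqref{first} and \eqref{std}, the number $Z$ of low points satisfies
$$\E Z\le C\sum_{k\le n}\frac1k\Bigl(\frac k{yn}\Bigr)^\gamma\le Cy^{-\gamma}.$$
Let $N_j$ be the number of visible points in $J_j$ that are not low. The ratios $b_k/b_{n_j}$ with $k\in J_j$ are uniformly bounded, so these points have slope at least $-C(2^jy)^\gamma b_{n_j}$. By Lemmas~\ref{MOM} and \ref{DRIFT} and by \eqref{potter},
$$\E N_j^2\le C(2^jy)^{\beta/2}a_{n_j}\le Cy^{1/2}\,2^{-j\beta/2}a_n.$$
Minkowski's inequality gives $\E(\sum_jN_j)^2\le Cy^{1/2}a_n$. Since $D_n^+=Z+\sum_jN_j$, Markov's inequality yields $a_n\P\{D_n^+>ya_n\}\le Cy^{-1-\gamma}+Cy^{-3/2}$.
\end{proof}

\begin{lem}\label{FAR}
The function $\omega(\eta):=\sup_n\E\min(D^+-D_n^+,\eta a_n)$ tends to $0$ as $\eta\downarrow0$.
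\end{lem}

\begin{proof}
If $\tau_{wb_n}\le n$, then all visible $k>n$ have slope greater than $wb_n$. By \eqref{first}, \eqref{large}, \eqref{potter} and Lemma~\ref{DRIFT},
$$\E\min(D^+-D_n^+,\eta a_n)\le\eta a_n\P\{\tau_{wb_n}>n\}+\sum_{k>n}\frac{Cb_k}{kwb_n}\le2\eta(2+w)^\kappa+\frac Cw.$$
Let $\eta\downarrow0$ and then $w\to\infty$.
\end{proof}

\subsection{The scaling limit}
We use the method of moments. It has to be applied to a truncated count, since paths with a very negative slope make the moments of $D_n^+$ too large. Fix $\delta\in(0,1)$ and $w>0$, and let $W_n$ be the number of visible $k\in(\delta n,n]$ with slope greater than $-wb_n$.

\begin{lem}\label{TRUNC}
For all $y>0$ outside a countable set, $a_n\P\{W_n>ya_n\}$ has a finite limit.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\delta$ and $w$.

{\it Step 1.} We show that the finite measures
$$\Pi_n:=\frac1{a_n}\sum_{j\ge1}e^{-j/n}\,\P\Bigl\{\Bigl(\frac jn,\frac{S_j}{c_n},\frac{\lambda_j}{b_n}\Bigr)\in\cdot\,,\ \lambda_j>-wb_n\Bigr\}$$
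on $[0,\infty)\times\R\times[-w,\infty]$ converge weakly. For real $v\ge-w$, restrict $\Pi_n$ to the set where the third coordinate exceeds $v$, and let $\Pi_n^v$ be the projection of this restriction onto the first two coordinates. By \eqref{SB}, the Fourier transform of $\Pi_n^v$ at $(\xi,\zeta)$ equals
$$\exp\Bigl(\sum_{k\ge1}\frac{e^{-k/n}}k\,g_n(k)\Bigr)-\frac1{a_n},$$
where
$$g_n(k):=\E\bigl[e^{i\xi k/n+i\zeta S_k/c_n};S_k>kvb_n\bigr]-\P\{S_k>0\}.$$
If $k/n\to t>0$, then $g_n(k)\to g(t):=\E[e^{i\xi t+i\zeta Y_t};Y_t>vt]-\rho$.

For small $k$, put $e_k:=\I\{v<0\}\P\{S_k=0\}\le C/c_k$. Then
$$|g_n(k)-e_k|\le|\xi|\frac kn+|\zeta|\frac{\E|S_k|}{c_n}+\P\{0<|S_k|\le k|v|b_n\}.$$
The right-hand side tends to $0$ for each fixed $k$. For $k\le n$, by \eqref{std}, \eqref{potter} and \eqref{small}, it is at most
$$C/c_k+C(|\xi|+|\zeta|+|v|)(k/n)^\beta.$$
Consequently $\varlimsup_n\sum_{k\le\varepsilon n}|g_n(k)-e_k|/k=O(\varepsilon^\beta)$ as $\varepsilon\downarrow0$, and $|g(t)|\le C(|\xi|+|\zeta|+|v|)t^\beta$ for $t\le1$. The terms with $k>\varepsilon n$ form a Riemann sum, so
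$$\sum_{k\ge1}\frac{e^{-k/n}}k\,g_n(k)\to\sum_{k\ge1}\frac{e_k}k+\int_0^\infty e^{-t}g(t)\frac{dt}t.$$
The limit is continuous in $(\xi,\zeta)$. By the continuity theorem, $\Pi_n^v$ converges weakly for every $v\ge-w$.

The case $v=-w$ shows that the measures $\Pi_n$ are tight and have bounded mass. It also identifies the projection of any limit point. The other values of $v$, apart from countably many, identify the values of a limit point on the sets $B\times(v,\infty]$. Hence the limit point is unique, and we denote it by $\Pi$.

{\it Step 2.} By Lemma~\ref{CYCLIC}, the measures
$$Q_n:=\sum_{\delta n<k\le n}\P\{k\mbox{ is visible},\,(k/n,S_k/c_n)\in\cdot\,\}$$
converge weakly on $[\delta,1]\times\R$ to $Q(dt,dx):=t^{-1}dt\,\P\{Y_t\in dx\}$. Note that $Q$ is absolutely continuous.

Fix $r\ge1$. For variables $(t_1,x_1)$ and $(t_i,x_i,\ell_i)$, $2\le i\le r$, write $\bar t_i:=t_1+\dots+t_i$ and $\bar x_i:=x_1+\dots+x_i$, and put
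$$F_r:=e^{t_2+\dots+t_r}\,\I\bigl\{\bar t_r\le1,\ x_1/t_1>-w,\ \ell_i>\bar x_i/\bar t_i\mbox{ for }2\le i\le r\bigr\}.$$
Cut the path at $r$ points $k_1<\dots<k_r$ counted by $W_n$. The pieces are independent, so \eqref{key} gives
\begin{equation}\label{factorial}
a_n^{1-r}\,\E\binom{W_n}r=\int F_r\,d\bigl(Q_n\otimes\Pi_n^{\otimes(r-1)}\bigr).
\end{equation}
Here we used that the slopes of visible points increase. Thus the bound on the slope is needed only at $k_1$, and the restriction $\lambda_j>-wb_n$ in $\Pi_n$ holds automatically.

The function $F_r$ is bounded by $e$. When all the other variables are fixed, the points $(t_1,x_1)$ that give a discontinuity of $F_r$ lie on finitely many lines, which are $Q$-null. So $F_r$ is continuous almost everywhere for $Q\otimes\Pi^{\otimes(r-1)}$, and \eqref{factorial} converges.

{\it Step 3.} Since $a_n\to\infty$, it follows that $a_n^{1-r}\E W_n^r$ converges for every $r\ge1$. By Lemmas~\ref{MOM} and \ref{DRIFT}, it is at most $r!\,C^r$. This quantity is the moment of order $r-1$ of the finite measure
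$$\nu_n(du):=u\,a_n\P\{W_n/a_n\in du\}.$$
The limiting moments satisfy Carleman's condition, so $\nu_n$ converges weakly to a finite measure $\nu$. Therefore $a_n\P\{W_n>ya_n\}=\int_{(y,\infty)}u^{-1}\nu_n(du)$ converges whenever $y>0$ is not an atom of $\nu$.
\end{proof}

Now put $G(y):=\varlimsup_na_n\P\{D_n^+>ya_n\}$ for $y>0$. This function is non-increasing. Let $\mathcal C$ be the set of its continuity points, and put $h(y):=yG(y)$.

\begin{prop}\label{SCALING}
The function $G$ is finite. If $n\to\infty$ and $m=m(n)$ is real with $m/a_n\to y\in\mathcal C$, then $m\,\P\{D_n^+>m\}\to h(y)$.
\end{prop}

\begin{proof}
We have $0\le D_n^+-W_n\le D^+_{\lfloor\delta n\rfloor}+Z_n$, where $Z_n$ counts the visible $k\in(\delta n,n]$ with slope at most $-wb_n$. By \eqref{first} and \eqref{large}, $\E Z_n\le C_\delta/w$. Given $\eta>0$, Lemma~\ref{NEAR} and the regular variation of $a_n$ show that for small $\delta$,
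$$\varlimsup_na_n\P\{D^+_{\lfloor\delta n\rfloor}>\eta a_n/2\}\le C\eta^{-1-\gamma}\delta^{\rho\gamma}.$$
So for any $\eta,\varepsilon>0$ we can choose first $\delta$ and then $w$ to ensure that
$$\varlimsup_na_n\P\{D_n^+-W_n>\eta a_n\}\le\varepsilon.$$
Let $y>0$, and pick $y'\in(y,y+\eta)$ at which Lemma~\ref{TRUNC} applies. Then
$$G(y+2\eta)\le\varepsilon+\lim_na_n\P\{W_n>y'a_n\}\le\varepsilon+\varliminf_na_n\P\{D_n^+>ya_n\}.$$
The first inequality shows that $G$ is finite. Letting $\varepsilon,\eta\downarrow0$, we see that $a_n\P\{D_n^+>ya_n\}\to G(y)$ for $y\in\mathcal C$. By monotonicity, $y$ may be replaced by a sequence tending to $y$.
\end{proof}

\section{Sharp asymptotics of the tail}\label{SEC TAIL}

We now prove Theorem~\ref{TAIL}. We do not compute the function $h$, which describes the cutoff in a finite window. Only its limit at zero is needed, and this is determined by the mean number of visible points between $n$ and $2n$.

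{\it Step 1.} We have $a_n\uparrow\infty$ and $a_{n+1}/a_n\to1$. So for every $y>0$ we can choose integers $n_y(m)$ with $m/a_{n_y(m)}\to y$ as $m\to\infty$. If $y<y'$, then $n_y(m)\ge n_{y'}(m)$ for large $m$. Since $D_n^+$ is non-decreasing in $n$, Proposition~\ref{SCALING} shows that $h$ is non-increasing on $\mathcal C$. Let $h_0\in[0,\infty]$ be its limit at zero along $\mathcal C$.

{\it Step 2.} We show that $h_0=1/\rho$. Put
$$f_n(y):=a_n\P\{D_{2n}^+>ya_n\}-a_n\P\{D_n^+>ya_n\}\ge0.$$
By Lemma~\ref{CYCLIC},
$$\int_0^\infty f_n(y)\,dy=\E(D_{2n}^+-D_n^+)\to\log2.$$
For any $\eta>0$, we have
$$\int_0^\eta f_n(y)\,dy=\E\bigl[\min(D_{2n}^+,\eta a_n)-\min(D_n^+,\eta a_n)\bigr]\le\omega(\eta).$$
By Proposition~\ref{SCALING}, $f_n(y)\to\bigl(h(2^{-\rho}y)-h(y)\bigr)/y$ for almost every $y$. On $[\eta,\infty)$ this convergence is dominated, by the finiteness of $G$ and Lemma~\ref{NEAR}. That lemma also shows that $h(y)/y$ is integrable at infinity. Hence
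$$\int_\eta^\infty f_n(y)\,dy\to\int_\eta^\infty\frac{h(2^{-\rho}y)-h(y)}y\,dy=\int_{2^{-\rho}\eta}^\eta\frac{h(y)}y\,dy.$$
So the last integral differs from $\log2$ by at most $\omega(\eta)$. It tends to $h_0\rho\log2$ as $\eta\downarrow0$, and Lemma~\ref{FAR} gives $h_0=1/\rho$.

{\it Step 3.} Fix $\varepsilon\in(0,1)$ and $y$ such that both $y$ and $(1-\varepsilon)y$ belong to $\mathcal C$. With $N:=n_y(m)$,
$$\P\{D_N^+>m\}\le\P\{D^+>m\}\le\P\{D_N^+>(1-\varepsilon)m\}+\frac{\E\min(D^+-D_N^+,m)}{\varepsilon m}.$$
Proposition~\ref{SCALING} and the bound $h\le1/\rho$ on $\mathcal C$ yield
$$h(y)\le\varliminf_mm\,\P\{D^+>m\}\le\varlimsup_mm\,\P\{D^+>m\}\le\frac1{\rho(1-\varepsilon)}+\frac{\omega(2y)}\varepsilon.$$
Let $y\downarrow0$ and then $\varepsilon\downarrow0$ to get $m\,\P\{D^+>m\}\to1/\rho$.

If $m/a_n\to0$, then $D_N^+\le D_n^+\le D^+$ for large $m$, so the same bounds hold for $D_n^+$. The case $m/a_n\to\infty$ follows from Lemma~\ref{NEAR}. Replacing $X$ by $-X$ turns $\rho$ into $1-\rho$ and gives the tail of $D^-$. Finally, the regularly varying tails of independent non-negative variables add (Feller~\cite[Ch.~VIII.8]{Feller}), which gives the tail of $D$. \qed

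\section{Local asymptotics}\label{SEC LOCAL}

Assume now that $\E X=0$ and $\sigma^2:=\E X^2<\infty$. By Theorem~\ref{TAIL} with $\rho=1/2$,
\begin{equation}\label{tail2}
\P\{D^+\ge m\}\sim2/m.
\end{equation}
To prove Theorem~\ref{LOCAL}, we need to show that $\P\{D^+=m\}$ does not oscillate.

Let $T_1<T_2<\dots$ be the visible points and let $V_i:=S_{T_i}/T_i$ be their slopes. These are defined on $\{D^+\ge i\}$, and the $T_i$ are stopping times. Suppose that $(T_i,V_i)=(k,v)$. The next visible point is $k+\tau$, where $\tau$ is $\tau_v$ for the shifted walk, and there is no such point with probability $q(v):=\P\{\tau_v=\infty\}$. Therefore
\begin{equation}\label{hazard}
p_m:=\P\{D^+=m\}=\E[q(V_m);D^+\ge m].
\end{equation}
The function $q$ is non-decreasing and the slopes $V_m$ increase. This will make $p_m$ almost monotone, once we show that slopes much larger than $1/m$ contribute little to \eqref{hazard}.

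\subsection{The increments of the slope}
The mean increase of the positive part of the slope in one step from $(k,v)$ is
$$\Phi(k,v):=\E\Bigl[\Bigl(\frac{kv+S_{\tau_v}}{k+\tau_v}-v_+\Bigr)_+;\ \tau_v<\infty\Bigr].$$

\begin{lem}\label{FV}
There are constants $q_0\in(0,1]$ and $q_1>0$ such that for all $v\in\R$,
\begin{equation}\label{q}
q_0\min(v_+,1)\le q(v)\le q_1v_+.
\end{equation}
Moreover,
\begin{equation}\label{U}
U_n(-v)\le C(\sqrt n+nv)\qquad\mbox{for }v\ge0,
\end{equation}
and
\begin{equation}\label{Phi}
\Phi(k,v)\le\frac C{k+(kv_-)^2}+\frac C{k^2}\qquad\mbox{for }k\ge1,\ v\in\R.
\end{equation}
\end{lem}

\begin{proof}
The walk oscillates, so $q(v)=0$ for $v\le0$. The upper bound in \eqref{q} follows from \eqref{lindley} as $n\to\infty$.

Fix $\varepsilon\in(0,1)$ with $\pi_0:=\P\{X>2\varepsilon\}>0$. For $v\le\varepsilon$, consider the ladder epochs of $S_j-jv$, including $0$. Each is followed, with probability $\pi_0$, by a step that raises the maximum by more than $\varepsilon$. Among the epochs with ladder height at most $y$, at most $1+y/\varepsilon$ can be followed by such a step. For the walk $S_j+jv$ with $v\ge0$, this gives
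$$\pi_0\,U_n(-v)\le1+\varepsilon^{-1}\E\max_{0\le j\le n}(S_j+jv),$$
and \eqref{U} follows by Doob's inequality.

For $v>0$ put $M:=\sup_{j\ge0}(S_j-jv)$. Kingman's inequality~\cite{Kingman} states that $\E M\le\sigma^2/(2v)$. Each ladder epoch is the last one with probability $q(v)$. So for $0<v\le\varepsilon$,
$$\frac12\le\P\{M\le\sigma^2/v\}\le\frac{q(v)}{\pi_0}\Bigl(1+\frac{\sigma^2}{\varepsilon v}\Bigr).$$
Together with the monotonicity of $q$, this proves the lower bound in \eqref{q}.

We turn to \eqref{Phi} and write $\tau=\tau_v$. If $v>0$, then
$$k\,\Phi(k,v)\le\E[S_\tau-\tau v;\tau<\infty]=q(v)\,\E M\le C.$$
If $v\le0$, then $S_\tau>0$ forces $\tau=\tau_0$. Hence $k\,\Phi(k,v)\le\E S_{\tau_0}$, which is finite by~\cite[Ch.~XVIII.5]{Feller}. Thus $\Phi(k,v)\le C/k$ for all $v$.

If $v<0$, then also $S_\tau\le X_\tau$, and Wald's identity gives
$$\Phi(k,v)\le\frac1k\,\E\sum_{j=1}^\tau(X_j-k|v|)_+\le\frac{\sigma^2\,\E\tau}{k^2|v|}.$$
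By duality~\cite[Ch.~XII.2]{Feller}, $1/\E\tau=\P\{S_j>jv\mbox{ for all }j\ge1\}$. Applying \eqref{q} to the walk $-S_j$ and the slope $|v|/2$, we get $\E\tau\le C/\min(|v|,1)$. So $\Phi(k,v)\le C/(kv)^2+C/k^2$ for $v<0$. Combining the two bounds proves \eqref{Phi}.
\end{proof}

\begin{lem}\label{GAIN}
For all $m\ge1$, we have $\E[\Phi(T_m,V_m);D^+\ge m]\le C/m^3$.
\end{lem}

\begin{proof}
We first prove that for all $m,n\ge1$,
\begin{equation}\label{quick}
\P\{D^+\ge m,\ T_m\le n,\ S_{T_m}\ge-\sqrt n\}\le Cn^{3/2}/m^4.
\end{equation}
Put $x:=m/\sqrt n$, so that the right-hand side is $Cx^{-3}/m$. By \eqref{tail2} we may assume that $x>1$. Let
$$y_k:=x^{3/4}\sqrt n\,(k/n)^{1/8}.$$
Let $N$ be the number of visible $k\le n$ with $S_k\ge-y_k$. Let $Z$ be the number of visible $k\le n$ such that $S_k<-y_k$ and $\max_{k\le j\le n}S_j\ge-\sqrt n$. On the event in \eqref{quick} we have $N+Z\ge m$.

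From a position below $-y_k$, the walk reaches $[-\sqrt n,\infty)$ within $n$ steps with probability at most $Cn/y_k^2$. This is Kolmogorov's inequality if $y_k\ge2\sqrt n$, and is trivial otherwise. By \eqref{first}, Chebyshev's inequality and the Markov property,
$$\E Z\le\sum_{k\le n}\frac1k\cdot\frac{\sigma^2k}{y_k^2}\cdot\frac{Cn}{y_k^2}\le\frac C{x^3n}\sum_{k\le n}\Bigl(\frac nk\Bigr)^{1/2}\le\frac C{x^3}.$$

The points of $J_j$ counted by $N$ have slope at least $-2y_{n_j}/n_j$. By \eqref{U},
$$U_{n_j}(-2y_{n_j}/n_j)\le Cx^{3/4}\sqrt n\,2^{-j/8}.$$
Lemma~\ref{MOM} with $r=13$ and Minkowski's inequality now give $\E N^{13}\le Cx^9n^6$. Therefore
$$\P\{N+Z\ge m\}\le\frac{Cx^9n^6}{m^{13}}+\frac C{x^3m}\le\frac C{x^3m},$$
which is \eqref{quick}.

Put $\Lambda:=T_m+((S_{T_m})_-)^2$. The event $\{D^+\ge m,\Lambda\le n\}$ is contained in the event in \eqref{quick}. Using \eqref{tail2} as well, we get
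$$\E[\Lambda^{-1};D^+\ge m]\le C\sum_{j\ge0}2^{-j}\min\Bigl(\frac{2^{3j/2}}{m^4},\frac1m\Bigr)\le\frac C{m^3}.$$
Also $\E[T_m^{-2};D^+\ge m]\le C/m^3$, since $T_m\ge m$. The lemma follows from \eqref{Phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{LOCAL}}
For $u\ge0$ put $\psi_i(u):=\E[(V_i-u)_+;D^+\ge i]$.

{\it Step 1.} We show that
\begin{equation}\label{UI}
\psi_m(K/m)\le\frac C{Km^2}\qquad\mbox{for }m\ge2,\ 1\le K\le m,
\end{equation}
with $C$ independent of $K$. On $\{D^+\ge i+1\}$ we have
$$(V_{i+1}-u)_+\le(V_i-u)_++\bigl(V_{i+1}-(V_i)_+\bigr)_+.$$
If $V_i>u$, then $T_i$ is the last visible point with conditional probability at least $q(u)$. So Lemma~\ref{GAIN} and \eqref{q} give
\begin{equation}\label{rec}
\psi_{i+1}(u)\le(1-q_0u)\,\psi_i(u)+C/i^3,\qquad0\le u\le1.
\end{equation}
In particular, all the $\psi_i(u)$ are finite, because $\psi_1(0)=\E X_+$.

Put $K_0:=3/q_0$ and $d_i:=\psi_i(K_0/i)$. For $i\ge K_0$, by \eqref{rec} and \eqref{tail2},
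$$d_{i+1}\le\psi_{i+1}(K_0/i)+K_0\,i^{-2}\,\P\{D^+>i\}\le(1-3/i)\,d_i+C/i^3.$$
Since $(i+1)^{-2}\ge i^{-2}-2i^{-3}$, induction gives $d_i\le C/i^2$. Hence
$$\psi_i(0)\le d_i+(K_0/i)\,\P\{D^+\ge i\}\le C/i^2.$$
Now iterate \eqref{rec} with $u=K/m$, from $i=\lceil m/2\rceil$ up to $m$:
$$\psi_m(K/m)\le e^{-q_0K/3}\,\frac C{m^2}+\frac m{q_0K}\cdot\frac C{m^3}.$$
This proves \eqref{UI}.

{\it Step 2.} Put $R:=\min(q(V_m),q_1K/m)$. By \eqref{q}, $q(V_m)-R\le q_1(V_m-K/m)_+$. For $j\ge m$, we have $q(V_j)\ge R$ on $\{D^+\ge j\}$. Thus \eqref{hazard} gives
$$p_j\ge\E[R;D^+\ge j]\ge p_m-q_1\psi_m(K/m)-\frac{q_1K}m\,\P\{m\le D^+<j\}.$$
Fix $\varepsilon\in(0,1)$ and take $K=\varepsilon^{-1/2}$. By \eqref{UI} and \eqref{tail2}, for all large $m$,
\begin{equation}\label{slow}
p_j\ge p_m-C\sqrt\varepsilon/m^2\qquad\mbox{whenever }m\le j\le(1+\varepsilon)m,
\end{equation}
with $C$ independent of $\varepsilon$.

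By \eqref{tail2}, the average of $p_j$ over $m\le j\le(1+\varepsilon)m$ is asymptotic to $2/((1+\varepsilon)m^2)$. So \eqref{slow} implies $\varlimsup m^2p_m\le2+C\sqrt\varepsilon$. Similarly, the average of $p_i$ over $m/(1+\varepsilon)\le i\le m$ is asymptotic to $2(1+\varepsilon)/m^2$. Applying \eqref{slow} to the pairs $(i,m)$ gives $\varliminf m^2p_m\ge2-C\sqrt\varepsilon$. Hence $m^2p_m\to2$. The same holds for $\hat p_m:=\P\{D^-=m\}$.

{\it Step 3.} By the independence of $D^+$ and $D^-$,
$$m^2\,\P\{D=m\}=\sum_{j\le m/2}p_j\,m^2\hat p_{m-j}+\sum_{j<m/2}\hat p_j\,m^2p_{m-j}.$$
The factors $m^2\hat p_{m-j}$ and $m^2p_{m-j}$ are uniformly bounded, and they tend to $2$ for each fixed $j$. By dominated convergence, each sum tends to $2$. \qed

\end{document}
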